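\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{note}[thm]{Notation}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\pl}{\mathbb{P}^1}
\newcommand{\Hc}{\mathcal{H}om}
\newcommand{\Ec}{\mathcal{E}nd}

\begin{document}

\title[Hecke curves and the nodal Torelli theorem]{Hecke curves and the Torelli theorem for nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C34, 14H60, Secondary 14D20}
\keywords{Torelli theorem, nodal curves, Gieseker moduli space, Hecke curves}

\begin{abstract}
Basu, Dan and Kaur showed that an irreducible curve with one node, of genus at least $4$ and with non-hyperelliptic normalization, can be recovered from its Gieseker moduli space of rank $2$ bundles with fixed determinant of odd degree. We give a short proof which uses no Hodge theory and no other Torelli theorem. The smooth locus of the curve is read off from the rational curves in one numerical class on the double locus of the moduli space. The proof applies in every arithmetic genus $g\ge 3$, and allows hyperelliptic normalizations.
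\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. By a \emph{one-nodal curve} we mean an integral projective curve $X$ whose only singularity is one node, and its genus is the arithmetic genus. For a line bundle $L$ of odd degree on $X$, let $\mc{G}_X(2,L)$ be the Gieseker moduli space of rank $2$ bundles with determinant $L$ (see Appendix \ref{app}).

Mumford and Newstead \cite{MN} recovered a smooth curve from its moduli space of stable rank $2$ bundles with fixed odd determinant, by applying the classical Torelli theorem to an intermediate Jacobian. Basu, Dan and Kaur \cite{BDK} carried this result over to one-nodal curves. The purpose of this article is to give a direct proof of their theorem, in the following form.

\begin{thm}[See Theorem \ref{main}]\label{intro1}
Let $X$ and $X'$ be one-nodal curves of genus at least $3$, carrying line bundles $L$ and $L'$ of odd degree. If $\mc{G}_X(2,L)\cong\mc{G}_{X'}(2,L')$, then $X\cong X'$.
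\end{thm}

In \cite[Theorem 1.1]{BDK} the genus is at least $4$ and the normalizations are not hyperelliptic. The proof there smooths the curve, computes limit mixed Hodge structures, and extends the Mumford--Newstead isomorphism to N\'eron models. It ends with Namikawa's Torelli theorem for generalized Jacobians \cite{Na}, which accounts for the extra hypotheses.

Basu and Das \cite{BD} later treated the Gieseker space without fixed determinant by another method. They identify its deepest singular stratum with a moduli space of parabolic bundles on the normalization, and then quote the parabolic Torelli theorems of \cite{BBB,AG}. We borrow their first step. Let $C$ be the normalization of $X$ and let $x_1,x_2$ be the points over the node. By Thaddeus's description of $\mc{G}_X(2,L)$ \cite{Th}, on which \cite{BDK} also relies, this space has two components, and they meet along the \emph{double locus}
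\[
D(C,x_1,x_2,\xi)=\{(E,l_1,l_2)\},
\]
where $E$ is a stable rank $2$ bundle on $C$ with a fixed determinant $\xi$ of odd degree, and $l_i$ is a line in the fiber $E_{x_i}$. So Theorem \ref{intro1} reduces to:

\begin{thm}[See Theorem \ref{pointed}]\label{intro2}
If $C$ has genus at least $2$, then the variety $D=D(C,x_1,x_2,\xi)$ determines the curve $C\setminus\{x_1,x_2\}$.
\end{thm}

This statement is a case of the parabolic Torelli theorem of Balaji, Biswas and del Ba\~no \cite{BBB}, so the contribution of this article is the proof and not the wider range of Theorem \ref{intro1}. The proofs of parabolic Torelli theorems known to us in these genera pass through intermediate Jacobians \cite{BBB} or the Hitchin system \cite{BGL,AG}. Ours finds the curve and its two punctures at the same time, in three steps.
\begin{enumerate}
\item The cone of curves of $D$ has three explicit generators $e_0,e_1,e_2$. Hence the class $\gamma=2e_0+e_1+e_2$ is intrinsic to $D$.
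\item A map $\pl\to D$ of class $\gamma$ gives a bundle on $C\times\pl$ whose splitting type jumps over exactly one point of $C$. Every point occurs except $x_1$ and $x_2$.
\item Two such maps have the same jumping point exactly when they lie in a family over an open subset of $\mb{A}^1$.
\end{enumerate}
Besides Thaddeus's description (Theorem \ref{thaddeus}), the only facts about moduli spaces that we quote are the basic ones listed in \S\ref{facts}.

Several of the ideas have been used before. Hecke curves are due to Narasimhan and Ramanan \cite{NR}. Hwang and Ramanan \cite{HR} and Sun \cite{Su} used them to prove Torelli theorems for smooth curves. Formula \eqref{type} for the anticanonical degree, and the elementary transformation in Proposition \ref{classify}, follow \cite[\S2]{Su}. Sun needs his curves to pass through a general point in order to control the generic splitting type. Here the lines $l_i$ control it for every curve of class $\gamma$, and they also detect the punctures. The description of cones of parabolic moduli spaces by forgetful and Hecke morphisms is well known (see for example \cite{LM}), and we believe that its use in the Torelli problem goes back to \cite{BBB}. We prove what we need from these sources.

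The three steps occupy \S\ref{cone}, \S\ref{hecke} and \S\ref{torelli}, in that order. Appendix \ref{app} recalls the Gieseker space.

\section{The cone of curves of the double locus}\label{cone}

In this section we find a curve class on $D$ which every isomorphism preserves (Corollary \ref{intrinsic}).

\subsection{Moduli of rank two bundles}\label{facts}
Let $C$ be a smooth projective curve of genus at least $2$ and $\xi$ a line bundle on $C$. We use the following standard facts (see \cite[Chapter 5]{Ne} and \cite{Ra}).

Semistable rank $2$ bundles with determinant $\xi$ have a projective coarse moduli space $M(\xi)$, whose points are their $S$-equivalence classes. Stable bundles with determinant $\xi$ exist, and stability is an open condition in families. If $\deg\xi$ is odd, then $M(\xi)$ is a smooth irreducible fine moduli space with Picard group $\mb{Z}$. Its tangent bundle is then $R^1q_*\Ec_0\,\mc{E}$, where $\mc{E}$ is a universal bundle on $C\times M(\xi)$, the map $q$ is the projection to $M(\xi)$, and $\Ec_0$ denotes trace-free endomorphisms.

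\begin{note}\label{notation}
For a bundle $V$ on $C\times S$ and $y\in C$, write $V_y$ for its restriction to $\{y\}\times S$. Projective bundles parametrize lines. Fix distinct points $x_1,x_2\in C$ and a line bundle $\xi$ of odd degree, and put
\[
C^\circ:=C\setminus\{x_1,x_2\},\qquad
D=D(C,x_1,x_2,\xi):=\mb{P}(\mc{E}_{x_1})\times_{M(\xi)}\mb{P}(\mc{E}_{x_2}).
\]
Let $\rho_0:D\to M(\xi)$ be the projection. The variety $D$ is smooth and projective, of Picard number $3$. Tensoring all bundles by a line bundle on $C$ does not change $D$, so \emph{we assume that $\deg\xi=1$}.
\end{note}

A \emph{modification} of a bundle $F$ at $x\in C$ is the kernel of a surjection from $F$ to the skyscraper sheaf $\mb{C}_x$. Its determinant is $(\det F)(-x)$.

\begin{lem}\label{stable}
Let $x\in C$. A bundle $F$ of rank $2$ and degree $2$ is stable if and only if all its modifications at $x$ are stable.
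\end{lem}

\begin{proof}
In degrees $1$ and $2$, stability means that there is no invertible subsheaf of positive degree. This property passes from $F$ to its modifications. Conversely, any line subbundle $A\subset F$ lies in the modification $\ker(F\to F_x/A_x)$.
\end{proof}

\subsection{The type of a rational curve}
A morphism from a variety $S$ to $D$ amounts to a family $V$ on $C\times S$ of stable bundles with determinant $\xi$, with line subbundles $l_i\subset V_{x_i}$, up to twisting by a line bundle on $S$. Let $\theta:=-\rho_0^*K_{M(\xi)}$, and let $\tau_i$ be the pullback to $D$ of the relative tangent class of $\mb{P}(\mc{E}_{x_i})$ over $M(\xi)$. Thus
\[
-K_D=\theta+\tau_1+\tau_2.
\]
The \emph{type} of a morphism $u:\pl\to D$ is the triple of degrees of $u^*\theta$, $u^*\tau_1$, $u^*\tau_2$. If $u$ is given by $(V,l_1,l_2)$, its type is
\begin{equation}\label{type}
\bigl(4c_2(V)-c_1(V)^2,\ \ \deg V_{x_1}-2\deg l_1,\ \ \deg V_{x_2}-2\deg l_2\bigr).
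\end{equation}
Indeed, $u^*\tau_i$ is the class of $\Hc(l_i,V_{x_i}/l_i)$. Also $q_*\Ec_0V=0$ by stability, so Grothendieck--Riemann--Roch for $q:C\times\pl\to\pl$ gives
\[
\deg u^*\theta=\deg R^1q_*\Ec_0V=c_2(\Ec_0V)=4c_2(V)-c_1(V)^2.
\]

\subsection{Three rational curves}
For $i=1,2$, let $e_i$ be a curve in $D$ obtained by varying $l_i$ while fixing the bundle and the other line.

To define a third curve, note that a non-split extension $0\to\mo_C\to E\to\xi\to0$ is stable: a line subbundle of positive degree would map isomorphically to $\xi$ and split it. The dimension of $H^1(C,\xi^{-1})$ is the genus of $C$, so we can choose a pencil of such extensions:
\[
0\to\mo_C\boxtimes\mo_{\pl}(1)\to V\to\xi\boxtimes\mo_{\pl}\to0.
\]
Let $e_0$ be the curve defined by $V$ and the subbundles $l_i=\mo_{\pl}(1)\subset V_{x_i}$. Here $c_2(V)=1$ and $c_1(V)^2=2$. The three curves therefore have types
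\begin{equation}\label{three}
e_0:\ (2,-1,-1),\qquad e_1:\ (0,2,0),\qquad e_2:\ (0,0,2).
\end{equation}
These triples are linearly independent. Hence the numerical classes of the curves, again written $e_0,e_1,e_2$, form a basis of $N_1(D)_{\mb{R}}$, and the class of any map $\pl\to D$ is determined by its type.

\begin{prop}\label{mori}
The cone of curves of $D$ is generated by $e_0,e_1,e_2$.
\end{prop}

\begin{proof}
For $i=1,2$ and $(E,l_1,l_2)\in D$, the modification $\ker(E\to E_{x_i}/l_i)$ has degree $0$ and no invertible subsheaf of positive degree. It is thus semistable, and we obtain a morphism
\[
\rho_i:D\to M(\xi(-x_i)).
\]
Along $e_0$ this modification is always an extension of $\xi(-x_i)$ by $\mo_C$. So $\rho_i$ contracts $e_0$ to the strictly semistable point $[\mo_C\oplus\xi(-x_i)]$. The image of $\rho_i$ also contains a stable point. Indeed, take a stable $F$ with determinant $\xi(x_i)$ and a modification $E$ of $F$ at $x_i$. Then $E\in M(\xi)$ by Lemma \ref{stable}, and $F(-x_i)$ is a modification of $E$ at $x_i$.

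Thus, for each $i\in\{0,1,2\}$, the morphism $\rho_i$ is non-constant and contracts the two curves $e_k$ with $k\ne i$. The pullback $A_i$ of an ample class by $\rho_i$ is nef and numerically non-zero, and $A_i\cdot e_k=0$ for $k\neq i$. Since the $e_k$ form a basis, $A_i\cdot e_i>0$. If a curve has class $\sum a_ke_k$, intersecting with $A_i$ now gives $a_i\ge0$.
\end{proof}

\begin{cor}\label{intrinsic}
Let $D'=D(C',x_1',x_2',\xi')$ be a second variety as in Notation \ref{notation}, and $\phi:D\to D'$ an isomorphism. If $u:\pl\to D$ has type $(4,0,0)$, then so does $\phi\circ u$.
\end{cor}

\begin{proof}
The map $\phi_*$ preserves anticanonical degrees and matches the extremal rays of the two cones. By \eqref{three}, the anticanonical degrees of $e_0,e_1,e_2$ are $0,2,2$. Hence $\phi_*\{e_1,e_2\}=\{e_1',e_2'\}$ and $\phi_*e_0=ce_0'$ with $c>0$. The number $c=-\tau_1'\cdot\phi_*e_0$ is an integer, and by symmetry so is $1/c$. So $c=1$, and $\phi_*$ takes $\gamma=2e_0+e_1+e_2$ to $2e_0'+e_1'+e_2'$. These are the classes of type $(4,0,0)$.
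\end{proof}

\section{Hecke curves and their jumping points}\label{hecke}

In this section we describe all maps $\pl\to D$ of type $(4,0,0)$. Write $p:C\times\pl\to C$ for the projection, $R_y:=p^{-1}(y)$ for its fibers, and $W(k)$ for the twist of a sheaf $W$ by $\mo_{\pl}(k)$.

\subsection{Jumping fibers}
Let $W$ be a rank $2$ bundle on $C\times\pl$ which is trivial on $R_{x_1}$. Then $c_1(W)$ is numerically a multiple of a fiber, so $c_1(W)^2=0$. For each $y\in C$ we have $W_y\cong\mo(k_y)\oplus\mo(-k_y)$ with $k_y\ge0$, and $k_y=0$ for general $y$. Therefore the torsion-free sheaf $p_*W(-1)$ is zero, and $R^1p_*W(-1)$ is a torsion sheaf. Riemann--Roch, the Leray spectral sequence and base change give
\begin{equation}\label{jump}
\begin{gathered}
c_2(W)=-\chi(W(-1))=\operatorname{length}R^1p_*W(-1),\\
\dim\bigl(R^1p_*W(-1)\otimes\mb{C}_y\bigr)=h^1(W_y(-1))=k_y.
\end{gathered}
\end{equation}

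\subsection{Hecke curves}
A \emph{Hecke datum} at $x\in C^\circ$ consists of a stable rank $2$ bundle $F$ with determinant $\xi(x)$, an isomorphism $\sigma:F_x\to H^0(\mo_{\pl}(1))$, and lines $l_i\subset F_{x_i}$ for $i=1,2$. Giving $\sigma$ is the same as giving a surjection $p^*F\to\mo_{R_x}(1)$. Its kernel is a vector bundle $V$:
\begin{equation}\label{heckeseq}
0\to V\to p^*F\to\mo_{R_x}(1)\to0.
\end{equation}
The restrictions of $V$ to the curves $C\times\{z\}$ are precisely the modifications of $F$ at $x$. They have determinant $\xi$, and are stable by Lemma \ref{stable}. Since $x\ne x_i$, we have $V_{x_i}=F_{x_i}\otimes\mo_{\pl}$, which contains $l_i\otimes\mo_{\pl}$. The resulting morphism $\pl\to D$ is called a \emph{Hecke curve at $x$}.

\begin{prop}\label{classify}
A morphism $u:\pl\to D$ has type $(4,0,0)$ if and only if it is a Hecke curve at some $x\in C^\circ$. In that case, if $u$ is given by $(V,l_1,l_2)$, then $x$ is the only point of $C$ with $H^1(\Ec\,V_x)\ne0$.
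\end{prop}

\begin{proof}
For a Hecke curve, \eqref{heckeseq} gives $\chi(V(-1))=-1$. So $c_2(V)=1$ by \eqref{jump}, and the type is $(4,0,0)$ by \eqref{type}.

Conversely, let $(V,l_1,l_2)$ have type $(4,0,0)$. The degree of $V_y$ does not depend on $y$, and equals $2\deg l_i$ for $i=1,2$. After a twist we may assume that it is $0$. Then $l_i$ and $V_{x_i}/l_i$ are both isomorphic to $\mo_{\pl}$, so $V_{x_i}$ is trivial and $l_i$ is a constant subbundle. Hence $c_1(V)^2=0$ and $c_2(V)=1$. By \eqref{jump}, $V$ is trivial on all fibers of $p$ but one, say $R_x$, and $V_x\cong\mo(1)\oplus\mo(-1)$. In particular $x\in C^\circ$.

Let $W$ be the kernel of a surjection $V^\vee\to\mo_{R_x}(-1)$. It is a vector bundle, trivial on $R_{x_1}$, and
\[
\chi(W(-1))=\chi(V^\vee(-1))-\chi(\mo_{\pl}(-2))=-1+1=0.
\]
By \eqref{jump}, $W$ is trivial on every fiber, so $W=p^*F^\vee$ for a bundle $F$ on $C$. As $R_x$ has trivial normal bundle, dualizing
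\[
0\to p^*F^\vee\to V^\vee\to\mo_{R_x}(-1)\to0
\]
gives a sequence of the form \eqref{heckeseq}. The modifications of $F$ at $x$ are therefore the members of the family $V$. So $\det F\cong\xi(x)$, and $F$ is stable by Lemma \ref{stable}. The constant subbundles $l_i$ come from lines in $F_{x_i}$. Thus $u$ is a Hecke curve at $x$.

Finally, in any sequence \eqref{heckeseq} the bundle $V$ is trivial on the fibers other than $R_x$. So $R_x$ is the one fiber on which $V$ is $\mo(1)\oplus\mo(-1)$, which proves the last assertion.
\end{proof}

We call $x$ the \emph{jumping point} of $u$ and denote it by $j(u)$.

\section{Families of Hecke curves and the Torelli theorem}\label{torelli}

In this section we recover $C^\circ$ from the Hecke curves, and deduce the main theorem.

A \emph{family of Hecke curves} over a smooth connected curve $T$ is a morphism $T\times\pl\to D$ whose restrictions $u_t:\pl\to D$ are all Hecke curves. Hecke data which vary algebraically with $t\in T$ give such a family. Namely, if the bundles form a bundle $\mc{F}$ on $C\times T$ and the points form the graph $\Gamma\subset C\times T$ of a morphism $T\to C^\circ$, one replaces \eqref{heckeseq} by the kernel of $\mc{F}\boxtimes\mo_{\pl}\to\mo_\Gamma\boxtimes\mo_{\pl}(1)$. We write $\mc{F}^t$ for the restriction of $\mc{F}$ to $C\times\{t\}$.

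\begin{lem}\label{families}
The following hold.
\begin{enumerate}
\item For a family of Hecke curves over $T$, the map $t\mapsto j(u_t)$ is a morphism $T\to C^\circ$.
\item Any two Hecke curves with the same jumping point belong to a family over an open subset of $\mb{A}^1$.
\item Every $x\in C^\circ$ has an open neighborhood $T\subset C^\circ$ carrying a family of Hecke curves with $j(u_t)=t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V$ be the bundle on $C\times T\times\pl$ defining the family. By Proposition \ref{classify}, the graph of the map is the set of $(y,t)$ for which $\Ec\,V$ has non-zero $H^1$ on $\{(y,t)\}\times\pl$. This set is closed in $C\times T$ by semicontinuity; give it the reduced structure. Its projection to $T$ is proper and bijective. As $T$ is a smooth curve in characteristic zero, the projection is an isomorphism.

(2) Let $(F^k,\sigma^k,l_1^k,l_2^k)$, for $k=0,1$, be Hecke data at $x$. We use a familiar argument of Serre (see \cite{At}). Choose a line bundle $N$ such that both $F^k\otimes N$ are globally generated. A general section of $F^k\otimes N$ vanishes nowhere, since the rank exceeds $\dim C$. So there are extensions
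\[
0\to N^{-1}\to F^k\to N\otimes\xi(x)\to0,
\]
with classes $\epsilon_0,\epsilon_1$ in the same vector space. The classes $(1-t)\epsilon_0+t\epsilon_1$ define a bundle $\mc{F}$ on $C\times\mb{A}^1$ with $\mc{F}^k=F^k$ for $k=0,1$, and $\det\mc{F}^t\cong\xi(x)$ for all $t$. Trivialize the bundles $\mc{F}_x$, $\mc{F}_{x_1}$, $\mc{F}_{x_2}$ on $\mb{A}^1$. Interpolate linearly between $\sigma^0$ and $\sigma^1$, and between generators of $l_i^0$ and $l_i^1$. We get Hecke data on the set of $t$ where $\mc{F}^t$ is stable, $\sigma^t$ is invertible and both interpolated vectors are non-zero. This set is open and contains $0$ and $1$.

(3) Choose a stable $F$ with determinant $\xi(x)$ and a modification $E$ of $F$ at $x$. Then $F^\vee$ is the kernel of a surjection $E^\vee\to\mb{C}_x$. Lift it to a surjection $E^\vee|_T\to\mo_T$ on a neighborhood $T\subset C^\circ$ of $x$. Let $\Gamma\subset C\times T$ be the diagonal, and define a bundle $\mc{F}$ by
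\[
\mc{F}^\vee:=\ker(E^\vee\boxtimes\mo_T\to\mo_\Gamma).
\]
Then $\mc{F}^x\cong F$ and $\det\mc{F}^t\cong\xi(t)$. After shrinking $T$ around $x$, every $\mc{F}^t$ is stable, and $\mc{F}$ is trivial on $\Gamma$ and on both curves $\{x_i\}\times T$. Trivializations on these three curves provide $\sigma$, $l_1$ and $l_2$.
\end{proof}

\begin{thm}\label{pointed}
Let $D=D(C,x_1,x_2,\xi)$ and $D'=D(C',x_1',x_2',\xi')$, where $C,C'$ have genus at least $2$ and $\xi,\xi'$ have odd degree. An isomorphism $\phi:D\to D'$ induces an isomorphism
\[
\psi:C\setminus\{x_1,x_2\}\to C'\setminus\{x_1',x_2'\}.
\]
\end{thm}

\begin{proof}
By Corollary \ref{intrinsic} and Proposition \ref{classify}, composition with $\phi$ takes Hecke curves to Hecke curves, and hence families to families. Let $j'$ denote the jumping point on $C'$. Given $x\in C^\circ$, choose a Hecke curve $u$ at $x$ and set
\[
\psi(x):=j'(\phi\circ u).
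\]
Any two choices of $u$ lie in a family $(u_t)$ over an open subset of $\mb{A}^1$, by Lemma \ref{families}(2). By Lemma \ref{families}(1), the map $t\mapsto j'(\phi\circ u_t)$ is a morphism from this subset to $C'$. It is constant because $C'$ has positive genus. So $\psi$ is well defined.

For a family as in Lemma \ref{families}(3) we have $\psi(t)=j'(\phi\circ u_t)$, so $\psi$ is a morphism by Lemma \ref{families}(1). The same construction applied to $\phi^{-1}$ gives its inverse.
\end{proof}

\begin{thm}\label{main}
Let $X$ and $X'$ be one-nodal curves of genus at least $3$, carrying line bundles $L$ and $L'$ of odd degree. If $\mc{G}_X(2,L)\cong\mc{G}_{X'}(2,L')$, then $X\cong X'$.
\end{thm}

\begin{proof}
The normalizations $C$ and $C'$ have genus at least $2$. Let $x_1,x_2$ and $x_1',x_2'$ be the points over the nodes. An isomorphism of the Gieseker spaces takes the two irreducible components of one to those of the other, in some order. It therefore identifies their reduced intersections. By Corollary \ref{double} and Theorem \ref{pointed}, we get $C\setminus\{x_1,x_2\}\cong C'\setminus\{x_1',x_2'\}$. This extends to an isomorphism $C\to C'$ taking $\{x_1,x_2\}$ to $\{x_1',x_2'\}$. Since $X$ and $X'$ are obtained by gluing these pairs of points, $X\cong X'$.
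\end{proof}

\appendix
\section{The double locus of the Gieseker moduli space}\label{app}

Let $X$ be a one-nodal curve of genus at least $3$, with normalization $\nu:C\to X$ and points $x_1,x_2$ over the node. Let $L$ be a line bundle of odd degree $d$ on $X$. Gieseker's moduli space \cite{Gi,NS} parametrizes stable bundles of rank $2$ and degree $d$ on $X$, together with certain bundles on the curves obtained by replacing the node with a chain of one or two projective lines. The space $\mc{G}_X(2,L)$ of \cite{BDK} is its fixed determinant part. Its points are the bundles whose determinant admits a non-zero map to the pullback of $L$.

The structure of this space was determined by Thaddeus; see also Abe \cite{Ab1,Ab2} for the corresponding stacks. We need only the following part of the description, in which all subvarieties carry their reduced structure. As in \S\ref{facts}, $\mc{E}$ is a universal bundle on $C\times M(\xi)$.

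\begin{thm}[{\cite[\S6]{Th}}]\label{thaddeus}
Put $\xi:=(\nu^*L)(x_2-x_1)$. The space $\mc{G}_X(2,L)$ has exactly two irreducible components. One of them is isomorphic to the $\mb{P}^3$-bundle $\mb{P}(\Hc(\mc{E}_{x_1},\mc{E}_{x_2}))$ over $M(\xi)$, and it meets the other along the locus of homomorphisms of rank one.
\end{thm}

In the account of Thaddeus's work in \cite[Appendix A]{BDK}, this component and this locus are called $P_1$ and $P_1\cap D_1$.

\begin{cor}\label{double}
The reduced intersection of the two components of $\mc{G}_X(2,L)$ is isomorphic to $D(C,x_1,x_2,\xi)$, where $\xi$ has odd degree.
\end{cor}

\begin{proof}
Send a homomorphism of rank one to its kernel and its image. This is the inverse of the relative Segre embedding of $\mb{P}(\mc{E}_{x_1})\times_{M(\xi)}\mb{P}(\mc{E}_{x_2})$, where $\mb{P}(\mc{E}_{x_1})$ is identified with $\mb{P}(\mc{E}_{x_1}^\vee)$ by taking annihilators. Finally, $\deg\xi=d$.
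\end{proof}

\end{document}
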